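\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\fa{{\mathfrak a}}
\newcommand\id{\mathrm{id}}
\newcommand\Tr{\mathrm{Tr}}

\title{The Type 2 Borsuk-Ulam Conjecture for Compact Groups\\ and Coamenable Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
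\maketitle

\begin{abstract}
Chirvasitu and Passer disproved the Type 2 noncommutative Borsuk-Ulam conjecture of Baum, D\k{a}browski, and Hajac for tori, and asked whether it fails for all connected compact abelian groups. We show that it fails for a nontrivial compact group exactly when the group is connected. We also settle it for every separable coamenable compact quantum group $H$: it fails exactly when each proper closed quantum subgroup defined by finitely many equations has a nonzero normal vector with values in a $C^*$-algebra. In that case $\cO_2\otimes H$ is a counterexample. Neither coamenability nor separability can be removed from this criterion.
\end{abstract}

\section{Introduction}\label{se.intro}

Let a compact quantum group $(H,\Delta)$ coact on a nonzero unital $C^*$-algebra $A$ through $\delta:A\to A\otimes H$, where $\otimes$ is the minimal tensor product. The \emph{equivariant join} of $A$ and $H$ is
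\[
A\circledast_\delta H=\{f\in\cC([0,1],A\otimes H)\ |\ f(0)\in\bC\otimes H,\ f(1)\in\delta(A)\},
\]
on which $H$ coacts by applying $\id\otimes\Delta$ pointwise. The coaction $\delta$ is \emph{free} if $(A\otimes1)\delta(A)$ has dense span in $A\otimes H$. We call unital $*$-homomorphisms \emph{morphisms}. The second half of \cite[Conjecture 2.3]{BDH} is then the following statement.

\begin{conjecture}[Type 2]\label{conj}
If a nontrivial compact quantum group $H$ coacts freely on $A$, then no morphism $H\to A\circledast_\delta H$ is equivariant.
\end{conjecture}

We say that the conjecture \emph{holds for $H$} if it is true for all $(A,\delta)$, and \emph{fails for $H$} otherwise. Chirvasitu and Passer showed that it fails for tori \cite[Theorem 2.3, Corollary 2.5]{CP}, and that for the circle $A$ can be separable and nuclear \cite[Theorem 2.6]{CP}. They proved that it holds when $H$ has a nontrivial finite-dimensional Hopf $C^*$-subalgebra, and for $C^*(\bZ^n\rtimes_\sigma\bZ)$ with $\sigma$ hyperbolic \cite[Theorems 2.7 and 2.10]{CP}. Their Question 2.8 asks whether it fails for every connected compact abelian group. The sequel \cite{CP2} gives a sufficient condition for failure in the abelian case and notes that the classification is incomplete. We do not treat the variant in which $A$ must have a character \cite{DHN}, or the Type 1 conjecture, which was recently disproved in \cite{CD}.

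In Section \ref{se.cl} we finish the classification for compact groups: Conjecture \ref{conj} fails for $\cC(G)$ if and only if $G$ is connected (Theorem \ref{th.cl}). The group need not be abelian, path connected, or metrizable.

The quantum answer is phrased in terms of the canonical dense Hopf $*$-subalgebra $\cP\subseteq H$. Closed quantum subgroups correspond to Hopf $*$-ideals $\fa\subset\cP$, and proper ones to $\fa\ne0$. A \emph{normal vector} of $\fa$ consists of a morphism $\pi$ from $\cP$ to a $C^*$-algebra $B$ and a linear map $T:\fa\to B$ such that
\begin{equation}\label{eq.normal}
\pi(\fa)=0,\qquad T(yxz)=\pi(y)T(x)\pi(z)\quad(x\in\fa,\ y,z\in\cP).
\end{equation}
It is nonzero if $T\neq0$. Note that $T$ factors through the conormal bimodule $\fa/\fa^2$. For a closed subgroup of a compact Lie group, differentiation in a transverse direction is an example. Our main result, Theorem \ref{th.main}, states that \emph{Conjecture \ref{conj} fails for a separable coamenable $H$ if and only if every nonzero Hopf $*$-ideal which is finitely generated as an ideal has a nonzero normal vector}.

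The proof has two parts. Section \ref{se.iso} shows, for any $H$, that normal vectors detect whether a quantum subgroup is isolated. Section \ref{se.co} shows that isolated subgroups are the only obstruction in the separable coamenable case. The examples of Section \ref{se.lim} show that both hypotheses are needed.

We rely on embedding and uniqueness theorems of Blanchard \cite{Bl} and Gabe \cite{G1,G2}. The role of compact open sets of primitive ideals, and the use of Blanchard's theorem to construct null-homotopies, come from the work of Dadarlat and Pennig on connectivity \cite[Proposition 2.7]{DP} and from \cite{G1}.

\section{Type 2: Compact Groups}\label{se.cl}

We write $\varepsilon$ and $S$ for the counit and antipode of $\cP$, and $h$ for the Haar state, which is faithful on $\cP$. See \cite{NT} for background. Corepresentations are finite-dimensional, and paths of morphisms are pointwise norm continuous. The symbol $\varepsilon$ also denotes the morphism $x\mapsto\varepsilon(x)1$ into any unital $C^*$-algebra. Our first two lemmas are quantum versions of \cite[Lemma 2.2]{CP}.

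\begin{lemma}\label{le.nec}
If Conjecture \ref{conj} fails for $H$, then there is a path of morphisms $\varphi_t$ from $\cP$ to a $C^*$-algebra with $\varphi_0=\varepsilon$ and $\varphi_1$ injective.
\end{lemma}
\begin{proof}
View an equivariant morphism into the join as a path $\psi_t:H\to A\otimes H$. For a unitary corepresentation $u\in M_d(\cP)$, put $v_t=(\id\otimes\psi_t)(u)u_{13}^*$. Equivariance gives $(\id\otimes\id\otimes\Delta)(v_t)=v_t\otimes1$, and applying $h$ to the last leg shows that $v_t\in M_d(A)\otimes1$. Hence $\psi_t(\cP)\subseteq A\otimes_{\rm alg}\cP$. The maps $\varphi_t=(\id\otimes\varepsilon)\psi_t$ form a path of morphisms $\cP\to A$ with $\psi_t=(\varphi_t\otimes\id)\Delta$, and $\varphi_0$ is a character $\chi$.

Since $\psi_1$ takes values in $\delta(A)$, we have $(\delta\otimes\id)\psi_1=(\id\otimes\Delta)\psi_1$. Applying $\varepsilon$ to the last leg gives $\delta\varphi_1=(\varphi_1\otimes\id)\Delta$. So $(\id\otimes h)\delta\varphi_1(x^*x)=h(x^*x)1$, and $\varphi_1$ is injective. Finally, precompose the path with the $*$-automorphism $(\chi S\otimes\id)\Delta$, which turns $\chi$ into $\varepsilon$.
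\end{proof}

\begin{lemma}\label{le.suf}
Suppose that $\varepsilon$ extends to $H$, and that $\theta:H\to B$ is a morphism for which $(\theta\otimes\id)\Delta:H\to B\otimes H$ is homotopic to $\varepsilon$. Then $A=B\otimes H$ with $\delta=\id\otimes\Delta$ is a counterexample to Conjecture \ref{conj}.
\end{lemma}
\begin{proof}
The cancellation property of $\Delta$ makes $\delta$ free. Let $\varphi_t$ be the homotopy, with $\varphi_0=\varepsilon$, and put $\psi_t=(\varphi_t\otimes\id)\Delta$. Coassociativity shows that each $\psi_t$ is equivariant and that $\psi_1=\delta\varphi_1$. Also $\psi_0(x)=1\otimes x$, so both boundary conditions are met.
\end{proof}

We need the following special case of \cite[Theorem 3.2]{Bl}, where $\cO_2$ is the Cuntz algebra. If $Y\to X$ is a continuous open surjection of compact metrizable spaces, so that $\cC(Y)$ is a continuous field over $X$, then there is a $\cC(X)$-linear morphism
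\begin{equation}\label{eq.bl}
\cC(Y)\to\cO_2\otimes\cC(X).
\end{equation}
For quotient maps of groups, we can dispense with metrizability.

\begin{lemma}\label{le.quot}
Let $G=\widetilde G/N$ be a quotient of compact groups. There is a $\cC(G)$-linear morphism $s:\cC(\widetilde G)\to B\otimes\cC(G)$, where $B$ is a tensor product of copies of $\cO_2$.
\end{lemma}
\begin{proof}
Well-order the kernels of the finite-dimensional representations of $\widetilde G$ as $(M_\alpha)_{\alpha<\kappa}$. Put $N_\alpha=N\cap\bigcap_{\beta<\alpha}M_\beta$ and $B_\alpha=\bigotimes_{\beta<\alpha}\cO_2$, so that $N_0=N$ and $N_\kappa$ is trivial. We construct compatible morphisms $s_\alpha:\cC(\widetilde G/N_\alpha)\to B_\alpha\otimes\cC(G)$, starting with $s_0=\id$. At a limit ordinal the earlier domains have dense union, and we extend by continuity.

For the successor step, note that $\widetilde G/N_{\alpha+1}$ is the fiber product of $\widetilde G/N_\alpha$ and $\widetilde G/M_\alpha$ over $X=\widetilde G/N_\alpha M_\alpha$. By \eqref{eq.bl} there is a $\cC(X)$-linear morphism
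\[
\cC(\widetilde G/M_\alpha)\to\cO_2\otimes\cC(X)\subseteq\cO_2\otimes\cC(\widetilde G/N_\alpha).
\]
Together with the central inclusion of $\cC(\widetilde G/N_\alpha)$, it defines a morphism $\cC(\widetilde G/N_{\alpha+1})\to\cO_2\otimes\cC(\widetilde G/N_\alpha)$. Composing with $\id\otimes s_\alpha$ gives $s_{\alpha+1}$. Take $s=s_\kappa$.
\end{proof}

\begin{theorem}\label{th.cl}
Let $G$ be a nontrivial compact Hausdorff group. Conjecture \ref{conj} fails for $\cC(G)$ if and only if $G$ is connected. The counterexample can be chosen nuclear, and equal to $\cO_2\otimes\cC(G)$ if $G$ is metrizable.
\end{theorem}
\begin{proof}
The disconnected case is covered by \cite[Theorem 2.7]{CP}, so let $G$ be connected. By Lemma \ref{le.suf} with $\theta=\varepsilon$, it is enough to connect the morphism $\cC(G)\to B\otimes\cC(G)$, $f\mapsto1\otimes f$, to $\varepsilon$, for some tensor product $B$ of copies of $\cO_2$.

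\textbf{1: Metrizable groups.} Fix an invariant metric. The nonempty closed subsets of a metric continuum form a path connected space in the Hausdorff metric \cite{Ke}, so there is a path $K_t$ of such subsets from $K_0=\{1\}$ to $K_1=G$. Define
\[
F(t,g)=K_{2t}\quad(t\le1/2),\qquad F(t,g)=gK_{2-2t}\quad(t\ge1/2).
\]
This family is continuous. Therefore $Y=\{(t,g,x)\ |\ x\in F(t,g)\}$ is compact, and its projection onto $X=[0,1]\times G$ is open. Pull back $f\in\cC(G)$ to $Y$ along the coordinate $x$, and apply \eqref{eq.bl}. This gives a path of morphisms $\varphi_t:\cC(G)\to\cC(G,\cO_2)$. By $\cC(X)$-linearity, $\varphi_t(f)(g)$ depends only on the restriction of $f$ to $F(t,g)$. Thus $\varphi_0(f)(g)=f(1)1$ and $\varphi_1(f)(g)=f(g)1$, as required.

\textbf{2: General groups.} By \cite[Theorem 9.24]{HM}, $G$ is a quotient of the product of a connected compact abelian group $Z$ and a family of connected compact Lie groups. The dual of $Z$ is torsion-free, so it embeds in a rational vector space, and $Z$ is a quotient of a power of $\widehat\bQ$. Hence $G$ is a quotient of a product $\widetilde G$ of connected metrizable compact groups. The tensor product of the paths from Step 1 is a path $\varphi_t$ of the required kind for $\widetilde G$. With $s$ as in Lemma \ref{le.quot}, the restriction of $(\id\otimes s)\varphi_t$ to $\cC(G)$ is one for $G$.
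\end{proof}

\section{Isolated Subgroups: An Infinitesimal Test}\label{se.iso}

In this section $H$ is arbitrary. Call a Hopf $*$-ideal $\fa\subset\cP$ \emph{isolated} if there is an $x\in\fa$ such that every morphism $\pi$ from $\cP$ to a $C^*$-algebra satisfies
\begin{equation}\label{eq.iso}
\|\pi(x)\|<1\implies\pi(\fa)=0.
\end{equation}

\begin{proposition}\label{pr.obs}
If $\cP$ has a nonzero isolated Hopf $*$-ideal, then Conjecture \ref{conj} holds for $H$.
\end{proposition}
\begin{proof}
Along a path as in Lemma \ref{le.nec}, the continuous function $\|\varphi_t(x)\|$ starts at $0$ and omits the interval $(0,1)$. Hence $\varphi_1(\fa)=0$, contradicting injectivity.
\end{proof}

\begin{theorem}\label{th.iso}
A Hopf $*$-ideal $\fa$ is isolated if and only if it is finitely generated as an ideal and has no nonzero normal vector.
\end{theorem}

The difficult direction is to show that a normal vector rules out isolation, since we have no exponential map with which to integrate it. We use instead a heat semigroup that diffuses away from the subgroup. Its tails are Gaussian, whereas isolation prevents nonzero tails from being that small.

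We first fix notation. The dual $\cP^*$ is an algebra under convolution, written as juxtaposition. For $V\in\cP^*$ put $V^\dagger(x)=\overline{V(x^*)}$ and $V^*=V^\dagger\circ S$. Each unitary corepresentation $U$ gives a $*$-representation $V\mapsto V_U=(\id\otimes V)(U)$. The irreducible ones identify $\cP^*$ with a product of matrix algebras, and we apply functional calculus blockwise.

Let $\rho:\cP\to\cP/\fa$ be the quotient map, and let $p\in\cP^*$ be the Haar state of $\cP/\fa$ composed with $\rho$. Then $p=p^2=p^\dagger=p\circ S$, and $p(x^*x)=0$ exactly when $x\in\fa$. The map $E=(\id\otimes p)\Delta$ is a bimodule projection onto the $*$-subalgebra
\[
\cR=\{x\in\cP\ |\ (\id\otimes\rho)\Delta(x)=x\otimes1\}.
\]
With $\cR^+=\cR\cap\ker\varepsilon$, the definitions give
\[
\Delta(\cR)\subseteq\cP\otimes\cR,\qquad E(\fa^k)\subseteq\fa^k,\qquad E(x)-p(x)1\in\cR^+\subseteq\fa.
\]

\begin{lemma}\label{le.comm}
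Each $a\in\fa$ is a linear combination of the entries of $[u,r]=ur-ru$, for some unitary corepresentation $u$ and some self-adjoint scalar matrix $r$ commuting with $\rho(u)$. Moreover, $\fa=\cR^+\cP=\cP\cR^+$.
\end{lemma}
\begin{proof}
Write $a=\Tr(mu)$ with $m$ a scalar matrix. The matrices $V_u$ with $V(\fa)=0$ form a unital $*$-algebra $\mathcal M$, and $\Tr(m\mathcal M)=0$. Since $\mathcal M=\mathcal M''$, trace duality gives $m=\sum_j[r_j,m_j]$ with self-adjoint $r_j\in\mathcal M'$. Thus $a=\sum_j\Tr(m_j[u,r_j])$, and we pass to the direct sum over $j$. Finally, $[u,r]=(uru^*-r)u$, and the entries of $uru^*-r$ lie in $\cR^+$. So $\fa=\cR^+\cP$, and taking adjoints gives the other equality.
\end{proof}

A \emph{weighted corepresentation} is a unitary corepresentation $w$ together with a strictly positive probability vector $\mu$ such that the corepresentation $w'=(\mu_i^{1/2}w_{ij}^*\mu_j^{-1/2})_{ij}$ is unitary. In particular,
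\begin{equation}\label{eq.wt}
\sum_i\mu_iw_{ik}w_{il}^*=\delta_{kl}\mu_k.
\end{equation}
Every unitary corepresentation has weights in a suitable orthonormal basis, and tensor products inherit the product weights. Let $H_u$ be the enveloping $C^*$-algebra of $\cP$, to which all states of $\cP$ extend. Define unital positive maps on $H_u$ by
\[
\Phi_w(z)=\sum_{i,j}\mu_iw_{ij}zw_{ij}^*=\sum_{i,j}\mu_i^{1/2}\mu_j^{1/2}w_{ij}zw'_{ij}.
\]
They satisfy $\Phi_w\circ\Phi_v=\Phi_{w\otimes v}$.

The next proof adapts two familiar ideas: the Schoenberg correspondence on bialgebras \cite{Sch}, and the derivation of heat kernel bounds from the wave equation \cite{CGT}.

\begin{lemma}\label{le.heat}
Suppose that $\fa$ has a nonzero normal vector. Then there is a convolution semigroup of states $(\omega_t)_{t>0}$, not all vanishing on $\fa$, with the following property. For each $a\in\fa$ there is a $C>0$ such that
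\[
|\omega_t(\Phi_w(a^m))|\le(Cmt)^{m/2}
\]
for all $t>0$, all $m\ge1$, and all weighted corepresentations $w$.
\end{lemma}
\begin{proof}
\textbf{1: The generator.} Let $(\pi,T)$ be the normal vector. By Lemma \ref{le.comm} there is a state $\nu$ on $B$ such that $\nu\circ T$ is nonzero on $\cR^+$. Extend $\nu\circ T$ to $\ell\in\cP^*$ with $\ell(1)=0$. The nonzero functional $X_0=\ell p=\ell\circ E$ has the following two properties, stated for a general $V\in\cP^*$.
\begin{enumerate}
\item[(i)] $V=Vp$, $V(1)=0$, and $V(\fa^2)=0$.
\item[(ii)] For each pair $u,r$ as in Lemma \ref{le.comm}, the norm of $[V_{U\otimes u\otimes U'},1\otimes r\otimes1]$ is bounded independently of the unitary corepresentations $U,U'$.
\end{enumerate}
To see (ii), note that the matrix of $p$ commutes with $1\otimes r\otimes1$. The commutator for $\ell$ is obtained by applying $\nu$ to the entries of $\pi(U)_{14}T([u,r])_{24}\pi(U')_{34}$, so its norm is at most $\|T([u,r])\|$.

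The map $S^2$ is diagonalizable with positive eigenvalues. Let $\tau_s$ be the Hopf $*$-automorphism acting by $\lambda^{is}$ on its $\lambda$-eigenspace. It preserves $\fa$ and $p$. For some $\lambda>0$, the pointwise limit
\[
X=\lim_{R\to\infty}\frac1R\int_0^R\lambda^{-is}X_0\circ\tau_s\,ds
\]
is nonzero, and $X\circ S^2=\lambda X$. Put $Y=X^\dagger$. Both $X$ and $Y$ satisfy (i) and (ii). Indeed, the preceding argument applies to the normal vectors $T\circ\tau_s$ and $x\mapsto T(\tau_s(x^*))^*$ over $\pi\circ\tau_s$. The bounds are uniform in $s$, because each element of $\fa$ is a finite sum of eigenvectors lying in $\fa$.

The identity $S(x^*)=S^{-1}(x)^*$ gives $X^*=Y\circ S=\lambda^{-1}Y\circ S^{-1}$ and $(X^*)^\dagger=\lambda^{-1}Y^*$. Define
\[
L=X^*X+\lambda^{-1}Y^*Y=X^*X+(X^*X)^\dagger,\qquad\omega_t=pe^{-tL}.
\]
Then $L=pLp=L^\dagger\ne0$, $L(1)=0$, and $L(\fa^3)=0$. The $\omega_t$ form a semigroup with $\omega_t(1)=1$. If they all vanished on $\fa$, so would $L$, and then $L=L\circ E=0$, which is false.

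\textbf{2: Conditional positivity.} We claim that $L(z^*z)\le0$ for $z\in\fa$. Write $z=\sum_ib_ic_i$ with $b_i\in\cP$ and $c_i\in\cR^+$. Since $L=L\circ E$ and $L(\fa^3)=0$,
\[
L(z^*z)=\sum_{i,j}L(c_i^*E(b_i^*b_j)c_j)=\sum_{i,j}p(b_i^*b_j)L(c_i^*c_j).
\]
By the Schur product theorem, it suffices to treat $z=c\in\cR^+$.

By (i), the maps $\partial_X=(\id\otimes X)\Delta$ and $\partial_Y=(\id\otimes Y)\Delta$ are derivations $\cR\to\cP$. They satisfy $\partial_X(c^*)=\partial_Y(c)^*$. Write $\Delta(c)=c\otimes1+\sum c'\otimes c''$ with $c''\in\cR^+$. The antipode axioms give
\[
S(c)=-\sum S(c')c'',\qquad S^{-1}(c)=-\sum c''S^{-1}(c'),
\]
while (i) gives $Y(bc'')=Y(c''b)=p(b)Y(c'')$ for $b\in\cP$. Using the two formulas for $X^*$, we obtain
\[
X^*(cb)=-p(\partial_Y(c)b),\qquad X^*(bc)=-\lambda^{-1}p(b\,\partial_Y(c)).
\]
The claim follows, because
\[
(X^*X)(c^*c)=X^*\big(\partial_X(c^*)c+c^*\partial_X(c)\big)=-\lambda^{-1}p(\partial_Y(c)^*\partial_Y(c))-p(\partial_X(c)^*\partial_X(c))\le0.
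\]

\textbf{3: Positivity.} Let $F\subseteq\cP$ be a finite-dimensional subcoalgebra. The form $p(x^*y)$ on $F$ is positive semidefinite with radical $F\cap\fa$. The hermitian form $-L(x^*y)$ is positive semidefinite on that radical. Completing the square, we find a $C_F$ such that the form of $p-sL+C_Fs^2h$ is positive semidefinite on $F$ for all small $s>0$. This property passes to convolution powers, as $\Delta(F)\subseteq F\otimes F$. With $s=t/n$, the $n$th power converges blockwise to $\omega_t$. Since $F$ is arbitrary, $\omega_t$ is a state.

\textbf{4: The estimate.} Choose $u,r$ for $a$ as in Lemma \ref{le.comm}, and put $U=w\otimes u^{\otimes m}\otimes w'$. Let $d_k$ denote the commutator with the copy of $r$ acting in the $k$th factor $u$. Consider the self-adjoint matrix
\[
D=\begin{pmatrix}0&X_U^*&\lambda^{-1/2}Y_U^*\\X_U&0&0\\\lambda^{-1/2}Y_U&0&0\end{pmatrix}.
\]
By (ii), $\|d_kD\|\le C_1$ with $C_1$ independent of $w,m,k$. By (i), $d_kd_lD=0$ for $k\ne l$. Repeated use of Duhamel's formula therefore writes $d_1\cdots d_m(e^{isD})$ as a sum of $m!$ integrals over a simplex of volume $|s|^m/m!$. Each integrand is a product of unitaries and the $m$ matrices $d_kD$. Hence
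\[
\|d_1\cdots d_m(e^{isD})\|\le(C_1|s|)^m.
\]
Averaging against the centered Gaussian of variance $2t$ gives $\|d_1\cdots d_m(e^{-tD^2})\|\le(2C_1^2mt)^{m/2}$. The upper left block of $e^{-tD^2}$ is $e^{-tL_U}$, and $d_kp_U=0$, so the same bound holds for $d_1\cdots d_m((\omega_t)_U)$.

Since $\sum_i\mu_i^{1/2}e_i\otimes e_i$ is a unit vector, each number $\omega_t(\Phi_w([u,r]_{i_1j_1}\cdots[u,r]_{i_mj_m}))$ is a coefficient of this last matrix with respect to unit vectors. Expanding $a^m$ into such products costs a factor $C_2^m$, with $C_2$ depending only on $a$.
\end{proof}

\begin{lemma}\label{le.double}
Let $a\in\fa$ be positive in $H_u$, and suppose that the closed ideal generated by $g=(a-1)_+$ contains $\fa$. For a state $\phi$, put $M(\phi)=\sup_w\phi(\Phi_w(g))$. There is a $C'\ge1$ such that the convolution square of every state $\phi$ satisfies
\[
M(\phi^2)\le C'M(\phi)^{3/4}.
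\]
\end{lemma}
\begin{proof}
Fix $\phi$ and $w$, and write $M=M(\phi)$. Define a state on $H_u\otimes H_u$ by
\[
\Psi(z)=(\phi\otimes\phi)\Big(\sum_{i,j}\mu_i\Delta(w_{ij})z\Delta(w_{ij})^*\Big),
\]
and let $\xi$ be its GNS vector. Then $\phi^2(\Phi_w(g))=\Psi(\Delta(g))$. By unitarity of $w$ and \eqref{eq.wt}, both marginals of $\Psi$ equal $\phi\circ\Phi_w$.

Let $\mathcal S$ consist of the elements $\nu_i^{1/2}v_{ij}^*$, as $(v,\nu)$ ranges over all weighted corepresentations. This set of contractions is closed under products and spans $\cP$. Each $s\in\mathcal S$ satisfies $s^*gs\le\Phi_v(g)$ for some $v$, so $\phi(\Phi_w(s^*gs))\le M$. For $z\in\cP\otimes\cP$, let $|z|_1$ be the infimum of $\sum|\alpha_k|$ over all expressions $z=\sum\alpha_ks_k\otimes s_k'$ with $s_k,s'_k\in\mathcal S$. This norm is submultiplicative. With $\mathbf g=g\otimes1+1\otimes g$, the description of the marginals gives
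\[
\|\mathbf g^{1/2}z\xi\|\le|z|_1\sqrt{2M}.
\]

Put $\mathbf a=\Delta(a)$ and $R=\max(2,|\mathbf a|_1)$. As $\mathbf a\in\fa\otimes\cP+\cP\otimes\fa$, it lies in the closed ideal generated by $\mathbf g$. It is therefore within $R^{-3}$ of a finite sum $\sum c_j\mathbf g^{1/2}b_j$ with $b_j,c_j\in\cP\otimes\cP$. So there is a constant $C_3$, independent of $\phi$ and $w$, such that
\[
\|\mathbf a^{m+1}\xi\|\le R^{-3}\|\mathbf a^m\xi\|+C_3R^m\sqrt M\qquad(m\ge0).
\]
By induction, $\|\mathbf a^m\xi\|\le R^{-3m}+C_3R^m\sqrt M$. Since $\Delta(g)=(\mathbf a-1)_+\le\mathbf a^{2m}$ for $m\geq1$, we conclude that
\[
M(\phi^2)^{1/2}\le R^{-3m}+C_3R^m\sqrt M\qquad(m\ge1).
\]
If $0<M\le1$, choose $m$ with $R^{-4m}<\sqrt M\le R^{-4(m-1)}$ to get $M(\phi^2)\le(1+C_3R)^2M^{3/4}$. If $M=0$, let $m\to\infty$. If $M>1$, use $M(\phi^2)\le\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.iso}]
$(\Rightarrow)$ Take $x$ as in \eqref{eq.iso}, put $a=2x^*x$, and choose $u,r$ for $a$ as in Lemma \ref{le.comm}. The entries of $[u,r]$ generate a Hopf $*$-ideal $\mathfrak b\subseteq\fa$, since
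\[
(\id\otimes\Delta)[u,r]=u_{12}[u,r]_{13}+[u,r]_{12}u_{13},\qquad[u^*,r]=-u^*[u,r]u^*.
\]
The Hopf $*$-algebra $\cP/\mathfrak b$ is spanned by entries of unitary corepresentations, so it embeds in a $C^*$-algebra \cite{DK}. The resulting morphism on $\cP$ kills $a$, hence $x$, hence $\fa$. Thus $\fa=\mathfrak b$ is finitely generated.

Any representation of $H_u$ that kills $g=(a-1)_+$ also kills $\fa$, by \eqref{eq.iso}. So Lemma \ref{le.double} applies. Suppose there is a nonzero normal vector, and take $\omega_t$ from Lemma \ref{le.heat}. We have $g\le a^m$ for every $m\geq1$. Choosing $m=\lfloor1/(4Ct)\rfloor$, we find a $\kappa>0$ with $M(\omega_t)\le e^{-\kappa/t}$ for all small $t$. For fixed $t$ and large $k$, iteration of Lemma \ref{le.double} now yields
\[
M(\omega_t)\le(C')^4M(\omega_{t/2^k})^{(3/4)^k}\le(C')^4\exp\big(-\kappa(3/2)^k/t\big).
\]
Hence $M(\omega_t)=0$, and $\omega_t(s^*gs)=0$ for all $s$ in the spanning set $\mathcal S$. The GNS representation of $\omega_t$ therefore kills $g$, and so kills $\fa$. This holds for all $t$, contradicting Lemma \ref{le.heat}.

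$(\Leftarrow)$ We rescale as in Thurston's stability theorem \cite{Th}. Suppose that $x_1,\dots,x_n$ generate $\fa$ and that $\fa$ is not isolated. Since \eqref{eq.iso} fails for each $x=k\sum_ix_i^*x_i$, there are morphisms $\pi_k:\cP\to B_k$ with $0<\eta_k:=\max_i\|\pi_k(x_i)\|\to0$. The sequence $\pi_k(y)$ is bounded for every $y\in\cP$, and so $\pi_k(x)/\eta_k$ is bounded for every $x\in\fa$. These sequences define a nonzero normal vector with values in $\prod B_k/\bigoplus B_k$.
\end{proof}

\section{Type 2: Coamenable Quantum Groups}\label{se.co}

Recall that $H$ is \emph{coamenable} if $\varepsilon$ is bounded and $h$ is faithful on $H$. In that case $H=H_u$ \cite{BMT}, $H$ is nuclear \cite{BT}, and every closed quantum subgroup is coamenable \cite{To}. We use two theorems of Gabe.
\begin{enumerate}
\item[(G1)] A separable exact $C^*$-algebra whose primitive ideal space has no nonempty compact open subset embeds in $\cC_0((0,1],\cO_2)$ \cite[Theorem A]{G1}.
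\item[(G2)] Let $\alpha,\beta$ be morphisms from a separable nuclear $C^*$-algebra to a separable $\cO_\infty$-stable one, with the same $KK$-class. Suppose both are \emph{full}, meaning that the image of each nonzero element generates the target as a closed ideal. Then $u_s\alpha(\cdot)u_s^*\to\beta$ pointwise as $s\to\infty$, for some continuous path of unitaries $(u_s)_{s\ge0}$ \cite[Theorem B]{G2}.
\end{enumerate}

\begin{theorem}\label{th.main}
For a nontrivial, separable, coamenable compact quantum group $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] Conjecture \ref{conj} fails for $H$.
\item[(b)] Every nonzero Hopf $*$-ideal of $\cP$ which is finitely generated as an ideal has a nonzero normal vector.
\item[(c)] No nonzero Hopf $*$-ideal of $\cP$ is isolated.
\item[(d)] The primitive ideal space of $\ker(\varepsilon:H\to\bC)$ has no nonempty compact open subset.
\item[(e)] The separable nuclear algebra $A=\cO_2\otimes H$, with $\delta=\id\otimes\Delta$, is a counterexample.
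\end{enumerate}
\end{theorem}
\begin{proof}
The implication (e) $\Rightarrow$ (a) is trivial, (a) $\Rightarrow$ (c) is Proposition \ref{pr.obs}, and (b) $\Leftrightarrow$ (c) is Theorem \ref{th.iso}.

\textbf{(c) $\Rightarrow$ (d).} Call a closed ideal \emph{compact} if, whenever it lies in the closed union of an upward directed family of closed ideals, it lies in one of them. Compact ideals correspond to compact open sets of primitive ideals. If (d) fails, there is a nonzero compact ideal $J\subseteq\ker\varepsilon$. We show that its stabilizer is an isolated subgroup.

For closed ideals $I,I'$ of $H$ with quotient maps $\rho_I,\rho_{I'}$, put
\[
I*I'=\ker\big((\rho_I\otimes\rho_{I'})\Delta\big).
\]
This operation is monotone and associative, with identity $\ker\varepsilon$. The map $I\mapsto I*J$ preserves intersections, because tensor products of representations distribute over direct sums.

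It also preserves closed directed unions. Indeed, let $I=\overline{\bigcup I_\lambda}$ and $x\in I*J$. Since $H/J$ is exact, $(\id\otimes\rho_J)\Delta(x)$ lies in $I\otimes H/J=\overline{\bigcup I_\lambda\otimes H/J}$. Therefore
\[
\mathrm{dist}(x,I_\lambda*J)=\|(\rho_{I_\lambda}\otimes\rho_J)\Delta(x)\|\to0.
\]

Because intersections are preserved, there is a smallest closed ideal $K$ with $J\subseteq K*J$. It has the following properties.
\begin{itemize}
\item We have $0\ne J\subseteq K\subseteq\ker\varepsilon$, since $J\subseteq K*\ker\varepsilon=K$ and $J=(\ker\varepsilon)*J$.
\item We have $K\subseteq K*K$, since $J\subseteq K*J\subseteq(K*K)*J$.
\item The ideal $K$ is compact. If $K\subseteq\overline{\bigcup I_\lambda}$, then $J\subseteq\overline{\bigcup I_\lambda*J}$. So $J\subseteq I_\lambda*J$ for some $\lambda$, and then $K\subseteq I_\lambda$.
\end{itemize}
By the first two, $H/K$ is a closed quantum subgroup, and $\fa=K\cap\cP$ is a Hopf $*$-ideal. This subgroup is coamenable, so $H/K$ is the enveloping $C^*$-algebra of $\cP/\fa$. In other words $K=\overline\fa$, and in particular $\fa\ne0$.

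By compactness, $K$ is generated by finitely many $x_i\in\fa$, and hence by $y=\sum x_i^*x_i$. By compactness again, it is generated by $(y-c)_+$ for some $c>0$. Then $x=y/c$ satisfies \eqref{eq.iso}, so (c) fails.

\textbf{(d) $\Rightarrow$ (e).} Unitizing the embedding from (G1) gives an injective morphism $j:H\to\cC([0,1],\cO_2)$ with $j(x)(0)=\varepsilon(x)1$. By Kirchberg's embedding theorem \cite{KP}, there is an injective morphism $\iota:\cC([0,1],\cO_2)\to\cO_2$. The path $\theta_t(x)=\iota(s\mapsto j(x)(st))$ connects $\varepsilon$ to an injective morphism $\theta:H\to\cO_2$.

Consider the morphisms $\alpha(x)=\theta(x)\otimes1$ and $\beta=(\theta\otimes\id)\Delta$ from $H$ to $A=\cO_2\otimes H$. As $\cO_2$ is simple and nuclear, every proper closed ideal of $A$ has the form $\cO_2\otimes I$ with $1\notin I$. So $\alpha$ is full. Next, choose a state $\omega$ on $\cO_2$ with $\omega\circ\theta=h$. If $\beta(x)\in\cO_2\otimes I$, then
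\[
h(x^*x)1=(\omega\otimes\id)\beta(x^*x)\in I,
\]
which forces $x=0$. So $\beta$ is full as well.

Now $A$ is $\cO_\infty$-stable and $KK(H,A)=0$. By (G2), $\beta$ is homotopic to $u_0\alpha(\cdot)u_0^*$ for a unitary $u_0$. The path $u_0(\theta_t(\cdot)\otimes1)u_0^*$ connects the latter to $\varepsilon$, and Lemma \ref{le.suf} applies.
\end{proof}

To illustrate (b), consider $SU_q(2)$ with $0<|q|<1$, with its usual generators satisfying $\alpha\gamma=q\gamma\alpha$ and $\alpha\gamma^*=q\gamma^*\alpha$. The ideal of the diagonal torus is generated by $\gamma$ and $\gamma^*$. For any normal vector, $\pi(\alpha)$ is unitary, so $\|T(\gamma)\|=|q|\,\|T(\gamma)\|$, and likewise for $\gamma^*$. Hence $T=0$ and Conjecture \ref{conj} holds.

Our remaining examples have $\cP=\bC\Gamma$ for a discrete group $\Gamma$. Here the Hopf $*$-ideals are the ideals $\fa_N=\ker(\bC\Gamma\to\bC[\Gamma/N])$ with $N$ normal. Such an ideal is finitely generated exactly when $N$ is the normal closure of a finite set.

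\begin{lemma}\label{le.gp}
The ideal $\fa_N$ has a nonzero normal vector if and only if some nonzero homomorphism $f:N\to\bR$ is bounded on each $\Gamma$-conjugacy class.
\end{lemma}
\begin{proof}
Given a nonzero normal vector, $n\mapsto T(n-1)$ is a nonzero additive map whose norm is conjugation invariant. Compose it with a suitable bounded real-linear functional. Conversely, given $f$, realize $\pi_t=\mathrm{Ind}_N^\Gamma(e^{itf})$ on $\ell^2(\Gamma/N)$ using a fixed transversal. As $t\to0$, we have $\pi_t(g)\to\pi_0(g)$ strongly. For $n\in N$, the operators $(\pi_t(n)-1)/t$ converge in norm to a bounded diagonal operator, which is nonzero if $f(n)\neq0$. So the strong limit $T(x)=\lim\pi_t(x)/t$ exists on $\fa_N$ and satisfies \eqref{eq.normal} with $\pi=\pi_0$.
\end{proof}

This lets us replace the hyperbolicity assumption in \cite[Theorem 2.10]{CP} by an exact condition.

\begin{corollary}
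For $\sigma\in GL(n,\bZ)$, Conjecture \ref{conj} holds for $C^*(\bZ^n\rtimes_\sigma\bZ)$ if and only if some $\bQ$-irreducible factor of the characteristic polynomial of $\sigma$ has no root of modulus one.
\end{corollary}
\begin{proof}
The group is amenable and all its subgroups are finitely generated. If a normal subgroup $N$ is not contained in $\bZ^n$, the projection to $\bZ$ serves as $f$ in Lemma \ref{le.gp}. If $N\subseteq\bZ^n$, then $f$ is a nonzero vector in $(N\otimes\bR)^*$ with bounded two-sided $\sigma$-orbit. Such a vector exists exactly when $\sigma|_N$ has an eigenvalue of modulus one. The characteristic polynomial of $\sigma|_N$ is a product of irreducible factors of that of $\sigma$. For each such factor $P$, it is a positive power of $P$ when $N=\ker P(\sigma)$. Now apply Theorem \ref{th.main}.
\end{proof}

\section{Limits of the Classification}\label{se.lim}

The implications (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) of Theorem \ref{th.main} hold for every compact quantum group. One would like (b) $\Rightarrow$ (a) to hold in the same generality, but it does not. Both of our examples use the following observation about group elements $a,b,c$ and a unitary representation $\pi$:
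\begin{equation}\label{eq.heis}
[a,b^m]=c^m\text{ for all }m\in\bZ\quad\text{and}\quad\|\pi(a)-1\|<1/2\quad\implies\quad\pi(c)=1.
\end{equation}
Here $[a,b]=aba^{-1}b^{-1}$. Indeed, all powers of $\pi(c)$ are then at distance less than $1$ from the identity, so its spectrum is $\{1\}$.

\begin{proposition}
There is an uncountable amenable group $\Gamma$ such that $\bC\Gamma$ satisfies (b), but Conjecture \ref{conj} holds for $C^*(\Gamma)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the McLain group of upper unitriangular integer matrices, indexed by the countable ordinals, with finitely many nonzero entries off the diagonal. It is locally nilpotent, hence amenable. Let $N\neq1$ be the normal closure of a finite set $F$. Choose an interval $[\alpha,\beta]$, $\alpha<\beta$, minimal among those for which some $g\in F$ has $g_{\alpha\beta}\ne0$. Restriction to the block $[\alpha,\beta]$ is a homomorphism, and it sends $F$ into the central subgroup supported at the corner $(\alpha,\beta)$. So $g\mapsto g_{\alpha\beta}$ is a nonzero conjugation invariant homomorphism on $N$, and Lemma \ref{le.gp} gives (b).

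Suppose $\varphi_t$ is a path as in Lemma \ref{le.nec}. Write $e_{\alpha\beta}$ for the elementary matrices. For $\alpha>0$ put $t_\alpha=\inf\{t\ |\ \varphi_t(e_{0\alpha})\ne1\}<1$. If $0<\alpha<\beta$, then $[e_{0\alpha},e_{\alpha\beta}^m]=e_{0\beta}^m$, so continuity and \eqref{eq.heis} give $t_\alpha<t_\beta$. This is an uncountable, strictly increasing, well-ordered family of real numbers, which is impossible.
\end{proof}

For the second example, let $EL_n$ be the group generated by the $n\times n$ elementary matrices $e_{ij}(f)$ with $i\ne j$ and $f\in z\bZ[z]$. For $n\ge3$ it is generated by the $e_{ij}(z)$, because $[e_{ij}(f),e_{jk}(f')]=e_{ik}(ff')$ for distinct $i,j,k$. Put
\[
D_m=\sum_{i\ne j}\big(1-e_{ij}(z^{2^m})\big)^*\big(1-e_{ij}(z^{2^m})\big).
\]
Ozawa proved that for all large $n$ there is a $C>0$ with $D_1\le CD_0^2$ in the full $C^*$-algebra of $EL_n$ \cite[Main Theorem]{Oz}. Fix such an $n\ge3$. The next lemma is a variant of \cite[Corollary A]{Oz}.

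\begin{lemma}\label{le.oz}
There is an $\eta>0$ with the following property. If a unit vector $\xi$ in a unitary representation of $EL_n$ is moved at most $\eta$ by every $e_{ij}(z)$, then it is moved at most $1$ by every $e_{ij}(z^{2^m})$.
\end{lemma}
\begin{proof}
The endomorphism induced by $z\mapsto z^{2^m}$ gives $D_{m+1}\le CD_m^2$. Fix $r>0$, and let $Q_m$ be the spectral projection of $D_m$ for $[0,r^24^{-m}]$. Then
\[
\|(1-Q_{m+1})Q_m\|^2\le r^{-2}4^{m+1}\|Q_mD_{m+1}Q_m\|\le4Cr^24^{-m}.
\]
Also $\|(1-Q_0)\xi\|\le n\eta/r$. Summing, we get $\|(1-Q_m)\xi\|\le n\eta/r+4r\sqrt C$ for all $m$. So $e_{ij}(z^{2^m})$ moves $\xi$ by at most $r+2n\eta/r+8r\sqrt C$. Choose $r$ small, and then $\eta$ small.
\end{proof}

\begin{theorem}
Let $\Gamma=EL_{n+1}$, a finitely generated group. Then $\bC\Gamma$ satisfies (b), but Conjecture \ref{conj} holds for every compact quantum group with $\cP=\bC\Gamma$. In particular, it holds for both $C^*(\Gamma)$ and $C_r^*(\Gamma)$.
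\end{theorem}
\begin{proof}
Let $\Gamma_k$ consist of the elements congruent to $1$ modulo $z^k$, so that $\Gamma_1=\Gamma$ and $[\Gamma,\Gamma_k]\subseteq\Gamma_{k+1}$. Given a normal subgroup $N\ne1$, take the largest $k$ with $N\subseteq\Gamma_k$. The coefficient of $z^k$ is a nonzero conjugation invariant homomorphism $N\to M_{n+1}(\bZ)$. So (b) holds by Lemma \ref{le.gp}.

Define the \emph{level} of a unitary representation $\pi$ to be the least $k\geq1$ such that $\pi$ kills every $e_{ij}(z^k)$, or $\infty$ if there is none. A representation of level $k$ kills $e_{ij}(f)$ for all $f\in z^k\bZ[z]$. We prove three facts.

\textbf{1: Finite level is an open condition.} Suppose $\|\pi(e_{ij}(z^k))-1\|<1/2$ for all $i\neq j$. Applying \eqref{eq.heis} to $e_{ij}(z^k)$ and $e_{jl}(z)$ shows that $\pi$ has level at most $k+1$.

\textbf{2: Representations of finite level have nilpotent image.} We use a standard fact about matrices of size at least $3$ over a commutative ring with an ideal $I$ \cite{Ti,Va}. The commutator of a product of elementary matrices with an invertible matrix congruent to $1$ modulo $I^2$ is a product of matrices $e_{ij}(f)$ with $f\in I$. So a representation of level $k$ kills $[\Gamma,\Gamma_{2k}]$, which contains a term of the lower central series.

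\textbf{3: Finite levels are locally bounded.} Let $\pi,\pi'$ be representations of finite level on one Hilbert space $\mathcal H$, differing by less than $\eta$ in norm on each $e_{ij}(z)$. We claim that if $\pi$ has level at most $k=2^m$, then $\pi'$ has level at most $k+1$.

Suppose instead that $\pi'$ has level $l+1$ with $l>k$. After permuting indices, $\pi'(c)\ne1$ for $c=e_{1,n+1}(z^l)$. We have $c=[a,b]$ with $a=e_{12}(z^k)$ and $b=e_{2,n+1}(z^{l-k})$. Let $\Lambda\subseteq\Gamma$ be generated by the $e_{ij}(f)$ with $i\le n$. It contains $EL_n$ and $b$, and the commutator relations show that $\pi'(c)$ is central in $\pi'(\Lambda)$.

Choose a spectral value $\zeta\ne1$ of $\pi'(c)$ and a state $\omega$ on $B(\mathcal H)$ with $\omega(\pi'(c))=\zeta$. By Step 2, $\pi'(\Lambda)$ is amenable, so after averaging we may assume that $\omega$ is invariant under conjugation by it. As $|\zeta|=1$, the unitary $\pi'(c)$ lies in the multiplicative domain of $\omega$. The relation $a=c\,bab^{-1}$ gives $\omega(\pi'(a))=\zeta\omega(\pi'(a))$, so $\omega(\pi'(a))=0$.

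Now apply Day's convexity argument and the Powers--St{\o}rmer inequality, as in \cite{Be}. They give positive Hilbert--Schmidt operators $\xi$ with $\|\xi\|_2=1$ for which $|\Tr(\xi\pi'(a)\xi)|$ and $\|\pi'(s)\xi\pi'(s)^*-\xi\|_2$ are arbitrarily small, for all generators $s=e_{ij}(z)$ of $EL_n$. Let $EL_n$ act on Hilbert--Schmidt operators by $g\cdot\xi=\pi'(g)\xi\pi(g)^*$. For a suitable $\xi$, each generator moves $\xi$ by at most $\eta$, while $\pi(a)=1$ gives
\[
\|a\cdot\xi-\xi\|_2^2=2-2\,\mathrm{Re}\,\Tr(\xi\pi'(a)\xi)>1.
\]
This contradicts Lemma \ref{le.oz} and proves the claim.

Finally, suppose $\varphi_t$ is a path as in Lemma \ref{le.nec}, and represent its target faithfully on a Hilbert space. The set of $t$ for which $\varphi_t$ has finite level contains $0$ and is open by Step 1. By Step 3, the finite levels are bounded near any point of its closure, so the set is also closed. Hence $\varphi_1$ has finite level, contradicting its injectivity.
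\end{proof}

Beyond the coamenable case, then, there are obstructions that no isolated subgroup detects, and we do not have a classification. The free quantum groups are natural test cases.

\begin{question}
Does Conjecture \ref{conj} fail for the full or reduced $C^*$-algebras of $O_N^+$ and $U_N^+$ when $N\ge3$?
\end{question}

\end{document}
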